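\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sep}{sep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral dimension and entropy for Smale spaces]{Spectral dimension and entropy for Smale spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Whittaker's theorem that the stable $C^*$-algebra of an irreducible Smale space carries a spectral triple whose dimension recovers the topological entropy. The dynamical input is reduced to the bracket axioms and the definition of entropy by separated sets.
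\end{abstract}

\maketitle

\section{Introduction}

In Connes' noncommutative geometry \cite{Con}, a space is described by a spectral triple $(A,\h,D)$. Here $A$ is a $C^*$-algebra acting on a Hilbert space $\h$, and $D$ is a self-adjoint operator which has bounded commutators with a dense subset of $A$ and whose resolvent becomes compact when multiplied by any element of $A$. The growth of the eigenvalues of $D$ defines the spectral dimension. This note concerns the spectral triples that Whittaker \cite{Whi} attached to Smale spaces.

Informally, a Smale space is a compact metric space $X$ with a homeomorphism $\varphi$ and two local coordinates near each point. One coordinate is contracted by $\varphi$ and the other by $\varphi^{-1}$, in each case by a factor of at least $\lambda>1$. Ruelle \cite{Rue1} devised these spaces to model the basic sets of Axiom A diffeomorphisms. Their $C^*$-algebras were developed by Ruelle \cite{Rue2}, Putnam \cite{Put}, and Putnam and Spielberg \cite{PS}.

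Whittaker represents the stable algebra $S$ on the $\ell^2$-space of the points travelling from one finite invariant set $Q$ to another, $P$. He defines a function $\omega$, a smoothed version of the time a point needs to get close to $P$, and considers the operators $D$ and $\D$ of multiplication by $\omega$ and by $\lambda^\omega$. His main result \cite[Theorem 4.12]{Whi} is that, for Lipschitz smoothing, $(S,\h,\D)$ is a spectral triple of dimension $h/\log\lambda$, where $h$ is the topological entropy. This is Theorem \ref{main} below. His $\theta$-summability theorems for $D$ come out along the way, as Theorem \ref{theta}.

The original proof, the only one we know of, has two parts. The commutators are bounded by cutting the stable set of $P$ into annuli and following points from one annulus to another. The dimension is then deduced from a count of heteroclinic points, quoted from Killough's thesis \cite{Kil}. The published proof of that count, by Killough and Putnam \cite{KP}, applies Perron--Frobenius theory to shifts of finite type and reaches general Smale spaces through Markov partitions, resolving factor maps and Smale's decomposition theorem. It yields exact asymptotics, which is more than the dimension requires. An earlier count of homoclinic points is due to Mendoza \cite{Men}.

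The proof given here needs neither the annuli nor the quoted count. For the commutators, we write $\omega(x)-\omega(y)$ as the tail of a series with geometrically decaying terms. The tail starts at about time $\omega(x)$, so its size offsets the factor $\lambda^{\omega(x)}$. For the dimension, we count all the points that have arrived near $P$ by time $n$. They form boundedly many separated sets, and they track every orbit segment of length $n$ up to a bounded delay, so their growth rate is the entropy. This second step adapts Bowen's method of counting periodic points \cite{Bow}, and Lemma \ref{connect} is a weak form of his specification property; see \cite{CT} for a survey. The construction of the triples is Whittaker's. Section \ref{remarks}, which the proof does not use, settles two points about the wording of his theorem.

\section{Smale Spaces}

We follow \cite{Put,Rue1}.

\begin{definition}
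A \emph{Smale space} is a compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\ep_X>0$ and $\lambda>1$, and a continuous bracket $[x,y]\in X$, defined when $d(x,y)<\ep_X$, with the following properties. The identities
\[
[x,x]=x,\quad [[x,y],z]=[x,z],\quad [x,[y,z]]=[x,z],\quad \varphi[x,y]=[\varphi x,\varphi y]
\]
hold whenever both sides are defined, and
\begin{align*}
d(\varphi x,\varphi y)&\le\lambda^{-1}d(x,y) &&\text{if } [x,y]=y,\\
d(\varphi^{-1}x,\varphi^{-1}y)&\le\lambda^{-1}d(x,y) &&\text{if } [x,y]=x.
\end{align*}
It is \emph{irreducible} if it has a dense orbit and a dense set of periodic points.
\end{definition}

Throughout, $(X,d,\varphi)$ is an irreducible Smale space. For $0<r\le\ep_X$, the local stable and unstable sets are
\[
X^s(x,r)=\{y: d(x,y)<r,\ [x,y]=y\},\quad X^u(x,r)=\{y: d(x,y)<r,\ [x,y]=x\}.
\]
Three facts follow at once from the axioms and compactness.
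\begin{enumerate}
\item[(S1)] For $n\ge0$, $\varphi^n$ maps $X^s(x,r)$ into $X^s(\varphi^nx,\lambda^{-n}r)$, and $\varphi^{-n}$ maps $X^u(x,r)$ into $X^u(\varphi^{-n}x,\lambda^{-n}r)$.
\item[(S2)] The relation $y\in X^s(x,r)$ is symmetric. If $y\in X^s(x,r)$, $z\in X^s(y,r)$ and $2r\le\ep_X$, then $z\in X^s(x,2r)$. The same holds for $X^u$.
\item[(S3)] For each $r$ there is $\delta>0$ such that $[x,y]\in X^s(x,r)\cap X^u(y,r)$ whenever $d(x,y)<2\delta$.
\end{enumerate}
The global stable set $X^s(x)$ consists of the points $y$ with $d(\varphi^nx,\varphi^ny)\to0$ as $n\to\infty$. Equivalently, for any fixed $r$, we have $\varphi^ny\in X^s(\varphi^nx,r)$ for all large $n$. The local stable sets inside $X^s(x)$ are a base for a locally compact Hausdorff topology on it. Replacing $\varphi$ by $\varphi^{-1}$ gives $X^u(x)$ and its topology.

A set is \emph{$(n,r)$-separated} if any two distinct points $x,y$ in it satisfy $d(\varphi^ix,\varphi^iy)\ge r$ for some $0\le i\le n$. Let $\sep(n,r)$ be the largest size of such a set. It is at most $c^{n+1}$ if $X$ is covered by $c$ sets of diameter less than $r$. The \emph{topological entropy} is
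\[
h=\sup_{r>0}\ \limsup_{n\to\infty}\frac1n\log\sep(n,r),
\]
and the supremum is approached as $r$ decreases to $0$; see \cite[Chapter 7]{Wal}.

Irreducibility enters our estimates only through the following lemma.

\begin{lemma}\label{connect}
For each $0<r\le\ep_X$ there is an integer $L$ with this property: given $x,y\in X$, there are $z\in X^u(x,r)$ and $1\le k\le L$ such that $\varphi^kz\in X^s(y,r)$.
\end{lemma}

\begin{proof}
Take $\delta$ from (S3) for the radius $r/2$, and take $M\ge1$ with $\lambda^{-M}r<\delta$. Some finite piece of the dense orbit is $\delta/2$-dense, and approximating it by a periodic point gives a $\delta$-dense periodic orbit $O$. Put $L=M+\#O$.

Choose $o\in O$ with $d(o,x)<\delta$, and then $M\le k\le L$ with $d(\varphi^ko,y)<\delta$. The point $v=[o,x]$ lies in $X^u(x,r/2)\cap X^s(o,r/2)$, so $d(\varphi^kv,y)<2\delta$ by (S1). Let $z=\varphi^{-k}[y,\varphi^kv]$. Then $\varphi^kz\in X^s(y,r/2)$, and $z\in X^u(v,r/2)\subset X^u(x,r)$.
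\end{proof}

\section{$C^*$-algebras of Smale Spaces}

This section recalls the standard constructions \cite{KPW,Put,PS}. The unstable versions are obtained by replacing $\varphi$ with $\varphi^{-1}$.

\subsection{The \'Etale Groupoid}

Fix disjoint, nonempty, finite $\varphi$-invariant sets $P$ and $Q$. Write $X^s(P)=\bigcup_{p\in P}X^s(p)$ and $X^u(Q)=\bigcup_{q\in Q}X^u(q)$, and let $X^h=X^s(P)\cap X^u(Q)$. A periodic point of $X^u(Q)$ belongs to $Q$, so $X^h$ does not meet $P$. The equivalence relation
\[
G^s=\{(x,y): x,y\in X^u(Q),\ x\in X^s(y)\}
\]
is an \'etale groupoid with unit space $X^u(Q)$. To describe the neighbourhoods of $(v,w)\in G^s$, take $N\ge0$ with $\varphi^Nv\in X^s(\varphi^Nw,\ep_X/2)$. The neighbourhoods are generated by the open sets of pairs $(x,y)$ with $y\in X^u(w,\delta)$ and $x=\varphi^{-N}[\varphi^Ny,\varphi^Nv]$, for small $\delta$. We call these \emph{basic sets}. Both coordinate maps are injective on a basic set, and we take $\delta$ so small that all its pairs satisfy
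\begin{equation}\label{basic}
\varphi^Nx\in X^s(\varphi^Ny,\ep_X/2).
\end{equation}

\subsection{The Stable Algebra and the Ruelle Algebra}

The stable algebra $S=C^*(G^s)$ is non-unital. It acts faithfully on $\h=\ell^2(X^h)$ by
\[
a\delta_y=\sum_{x:\,(x,y)\in G^s}a(x,y)\delta_x,\qquad a\in C_c(G^s).
\]
By a partition of unity, the dense subalgebra $C_c(G^s)$ is spanned by functions with compact support in a basic set. The subalgebra $C_c(X^u(Q))$ acts by diagonal operators, and each $a\in C_c(G^s)$ satisfies $a=ab$ for some $b\in C_c(X^u(Q))$.

The unitary $u\delta_x=\delta_{\varphi x}$ implements an automorphism of $S$ preserving $C_c(G^s)$. The crossed product $S\rtimes\Z$ is the stable Ruelle algebra. It acts on $\h$, and the elements $u^ka$ with $k\in\Z$ and $a\in C_c(G^s)$ span a dense subalgebra.

\section{Spectral Triples on Smale Spaces}

\subsection{Spectral Triples}

We use the conventions of \cite{Whi} for non-unital algebras.

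\begin{definition}
Let $A$ be $S$ or $S\rtimes\Z$, and let $T$ be an unbounded self-adjoint operator on $\h$. Then $(A,\h,T)$ is a \emph{spectral triple} if the commutator $[T,a]$ is bounded for a dense set of $a\in A$, and $a(1+T^2)^{-1}$ is compact for all $a\in A$. It is \emph{$\theta$-summable} if $ae^{-t(1+T^2)}$ is trace class for all $t>0$ and $a\in C_c(X^u(Q))$. Its \emph{spectral dimension} is the infimum of the $s>0$ such that $a(1+T^2)^{-s/2}$ is trace class for all $a\in C_c(X^u(Q))$.
\end{definition}

For $Z\subset G^s$, write $Z^h=Z\cap(X^h\times X^h)$.

\begin{lemma}\label{diagonal}
Let $T$ be the self-adjoint operator of multiplication by an unbounded function $f:X^h\to\R$. Suppose that
\begin{enumerate}
\item[(i)] $f(x)-f(y)$ is bounded on $Z^h$ for each compact $Z\subset G^s$;
\item[(ii)] $\{x\in K\cap X^h:|f(x)|\le R\}$ is finite for each compact $K\subset X^u(Q)$ and each $R$.
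\end{enumerate}
Then $(S,\h,T)$ is a spectral triple, and $[T,a]$ is bounded for every $a\in C_c(G^s)$.
\end{lemma}

\begin{proof}
Let $a$ have compact support in a basic set. Then $[T,a]$ has matrix entries $(f(x)-f(y))a(x,y)$. These are bounded by (i), and at most one is nonzero in each row and column. So $[T,a]$ is bounded on the finitely supported vectors. These form a core for $T$, so $a$ preserves the domain of $T$ and $[T,a]$ is bounded there.

For $b\in C_c(X^u(Q))$, the diagonal operator $b(1+T^2)^{-1}$ is compact by (ii). Writing $a=ab$, we see that $a(1+T^2)^{-1}$ is compact for $a\in C_c(G^s)$, and hence for all $a\in S$.
\end{proof}

\subsection{The Arrival Time}

Fix $0<\ep\le\ep_X/(2\lambda)$ and put $B=\bigcup_{p\in P}X^s(p,\ep)$, so that $\varphi(B)\subset B$. A \emph{cutoff} is a continuous function $\omega_0:X^s(P)\to[0,1]$ which is $0$ on $B$ and $1$ outside $\varphi^{-1}(B)$. It is \emph{locally Lipschitz} if, for some $C_0$,
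\begin{equation}\label{lip}
|\omega_0(x)-\omega_0(y)|\le C_0\,d(x,y)\qquad\text{whenever }y\in X^s(x,\ep_X/2).
\end{equation}
Such cutoffs exist. By (S1) and (S2), one example equals $\max\{0,d(x,p)-\ep\}/(\lambda\ep-\ep)$ on $X^s(p,\lambda\ep)$ for each $p\in P$, and equals $1$ elsewhere. Given a cutoff, Whittaker's function on $X^s(P)\setminus P$ is
\[
\omega(x)=\sum_{j\ge0}\omega_0(\varphi^jx)-\sum_{j<0}\bigl(1-\omega_0(\varphi^jx)\bigr).
\]

\begin{lemma}\label{time}
For each $x\in X^s(P)\setminus P$ there is an integer $\nu(x)$ such that $\varphi^jx\in B$ exactly when $j>\nu(x)$. Moreover,
\begin{equation}\label{tail}
\omega(x)=n+\sum_{j\ge n}\omega_0(\varphi^jx)\qquad\text{for every integer }n\le\nu(x).
\end{equation}
In particular, $\nu\le\omega\le\nu+1$ and $\omega\circ\varphi=\omega-1$.
\end{lemma}

\begin{proof}
The forward orbit of $x$ enters $B$ and stays there. If $n\ge0$ and $\varphi^{-n}x\in B$, then $d(x,P)<\lambda^{-n}\ep$, which fails for large $n$. So $\nu(x)$ exists. Now $\omega_0(\varphi^jx)$ is $1$ for $j<\nu(x)$ and $0$ for $j>\nu(x)$. Hence $\omega(x)$ and the right side of \eqref{tail} both equal $\nu(x)+\omega_0(\varphi^{\nu(x)}x)$.
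\end{proof}

For compact $K\subset X^u(Q)$ and $n\ge0$, we count the points of $K$ that have arrived in $B$ by time $n$:
\[
N_K(n)=\#\bigl(K\cap\varphi^{-n}(B)\bigr)=\#\{x\in K\cap X^h:\nu(x)<n\}.
\]

\begin{proposition}\label{count}
Each $N_K(n)$ is finite, and $\limsup_n\frac1n\log N_K(n)\le h<\infty$. If $K$ has nonempty interior in $X^u(Q)$, then this upper limit equals $h$.
\end{proposition}

\begin{proof}
Each set $X^u(w,\ep_X/2)\cap\varphi^{-n}X^s(p,\ep)$ is $(n,\ep_X)$-separated. Indeed, two of its points satisfy $[x,y]=x$ and $[\varphi^nx,\varphi^ny]=\varphi^ny$, by (S2). If also $d(\varphi^ix,\varphi^iy)<\ep_X$ for $0\le i\le n$, then
\[
\varphi^nx=\varphi^n[x,y]=[\varphi^nx,\varphi^ny]=\varphi^ny,
\]
so $x=y$. Covering $K$ by finitely many sets $X^u(w,\ep_X/2)$, say $m$ of them, we get
\begin{equation}\label{upper}
N_K(n)\le m\cdot\#P\cdot\sep(n,\ep_X).
\end{equation}

Now let $w$ be an interior point of $K$, and let $r\le\ep$ be so small that $X^u(w,2r)\subset K$. Fix $p\in P$ and take $L$ from Lemma \ref{connect}. Given $x\in X$, two applications of that lemma give points $z,z'$ and times $1\le k,l\le L$ with
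\begin{align*}
z&\in X^u(w,r), & \varphi^kz&\in X^s(x,r),\\
z'&\in X^u(\varphi^{k+n}z,r), & \varphi^lz'&\in X^s(p,r).
\end{align*}
Put $y=\varphi^{-k-n}z'$. By (S1), $\varphi^jy\in X^u(\varphi^jz,r)$ for all $j\le k+n$. Therefore
\[
y\in K,\qquad \varphi^{n+2L}y\in B,\qquad d(\varphi^{k+i}y,\varphi^ix)<2r\quad\text{for }0\le i\le n.
\]
The last inequality shows that $x\mapsto(k,y)$ is injective on any $(n,4r)$-separated set. Hence
\begin{equation}\label{lower}
\sep(n,4r)\le L\cdot N_K(n+2L).
\end{equation}
Take exponential growth rates in \eqref{upper} and \eqref{lower}, and let $r\to0$. This proves both claims about the upper limit. It also shows that $h$ is the growth rate of $\sep(n,\ep_X)$, which is finite.
\end{proof}

In particular, $X^h$ is nonempty and countable. Since $\omega(\varphi^{-n}x)=\omega(x)+n$, both $\omega$ and $\lambda^\omega$ are unbounded on $X^h$. Since $\nu\le\omega$ and each $N_K(n)$ is finite, both satisfy condition (ii) of Lemma \ref{diagonal}. We turn to condition (i).

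\begin{lemma}\label{bounded}
If $\omega_0$ is locally Lipschitz and $Z\subset G^s$ is compact, then $\omega(x)-\omega(y)$ and $\lambda^{\omega(x)}-\lambda^{\omega(y)}$ are bounded on $Z^h$.
\end{lemma}

\begin{proof}
Finitely many basic sets cover $Z$, so \eqref{basic} holds on $Z$ with a single $N$. Using (S1) and \eqref{lip} for $j\ge N$, and $0\le\omega_0\le1$ for $j<N$, we find a constant $C$ such that
\begin{equation}\label{decay}
|\omega_0(\varphi^jx)-\omega_0(\varphi^jy)|\le C\lambda^{-j}\qquad\text{for all }(x,y)\in Z^h,\ j\in\Z.
\end{equation}
Let $n=\min\{\nu(x),\nu(y)\}$. Subtracting \eqref{tail} for $y$ from \eqref{tail} for $x$ gives
\[
|\omega(x)-\omega(y)|\le C\sum_{j\ge n}\lambda^{-j}=C_1\lambda^{-n}.
\]
The points $x,y$ range over a compact set $K\subset X^u(Q)$, and $N_K(0)$ is finite, so $n$ is bounded below. Thus $|\omega(x)-\omega(y)|\le C_2$ on $Z^h$ for some $C_2$. It follows that $\omega(x)$ and $\omega(y)$ are at most $n+1+C_2$. By the mean value theorem,
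\[
|\lambda^{\omega(x)}-\lambda^{\omega(y)}|\le(\log\lambda)\,\lambda^{n+1+C_2}\,C_1\lambda^{-n},
\]
and the right side does not depend on $n$.
\end{proof}

\subsection{A $\theta$-Summable Spectral Triple}

Let $D$ be multiplication by $\omega$ on $\h$. Suppose that $a\in C_c(X^u(Q))$ has support $K$, and that $g:\R\to[0,1]$ is decreasing on $[0,\infty)$. Grouping points by the value of $\nu$ bounds the trace norm of the diagonal operator $a\,g(D)$:
\begin{equation}\label{trace}
\sum_{x\in X^h}|a(x)|\,g(\omega(x))\le\|a\|_\infty\Bigl(N_K(0)+\sum_{n\ge0}N_K(n+1)\,g(n)\Bigr).
\end{equation}

\begin{theorem}[Whittaker]\label{theta}
For every cutoff, $(S,\h,D)$ and $(S\rtimes\Z,\h,D)$ are $\theta$-summable spectral triples.
\end{theorem}

\begin{proof}
By Lemma \ref{time}, passing to a locally Lipschitz cutoff changes $\omega$ by at most $1$. So Lemma \ref{bounded} gives condition (i) of Lemma \ref{diagonal}, and $(S,\h,D)$ is a spectral triple. For $g(\tau)=e^{-t(1+\tau^2)}$ the series in \eqref{trace} converges, because $N_K(n)$ grows at most exponentially. Finally, $\omega\circ\varphi=\omega-1$ gives $[u,D]=u$. So $[D,u^ka]$ is bounded and $u^ka(1+D^2)^{-1}$ is compact for all $k\in\Z$ and $a\in C_c(G^s)$.
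\end{proof}

\subsection{A Finitely Summable Spectral Triple}

Let $\D=\lambda^D$ be multiplication by $\lambda^\omega$.

\begin{theorem}[Whittaker]\label{main}
Let $(X,d,\varphi)$ be an irreducible Smale space with topological entropy $h$, and let $\omega_0$ be a locally Lipschitz cutoff. Then $(S,\h,\D)$ is a non-unital spectral triple of spectral dimension $h/\log\lambda<\infty$. More precisely, $[\D,a]$ is bounded for all $a\in C_c(G^s)$, and for every nonzero $a\in C_c(X^u(Q))$,
\[
\inf\{s>0: a(1+\D^2)^{-s/2}\text{ is trace class}\}=\frac{h}{\log\lambda}.
\]
\end{theorem}

\begin{proof}
Lemmas \ref{diagonal} and \ref{bounded} show that $(S,\h,\D)$ is a spectral triple with the stated commutators. Let $s>0$ and $g(\tau)=(1+\lambda^{2\tau})^{-s/2}$. Then $g$ is decreasing, $g(D)=(1+\D^2)^{-s/2}$, and $g(n)\sim\lambda^{-sn}$ as $n\to\infty$.

If $s\log\lambda>h$, the series in \eqref{trace} converges by Proposition \ref{count}.

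If $s\log\lambda<h$, put $K=\{x:|a(x)|\ge\frac12\|a\|_\infty\}$, a compact set with nonempty interior. Each point counted by $N_K(n)$ has $\omega\le n$, so
\[
\sum_{x\in X^h}|a(x)|\,g(\omega(x))\ge\tfrac12\|a\|_\infty\,N_K(n)\,g(n)\qquad\text{for every }n\ge0.
\]
By Proposition \ref{count} the right side is unbounded in $n$, so $a\,g(D)$ is not trace class.
\end{proof}

\subsection{Remarks on the Statement}\label{remarks}

The wording of Theorem \ref{main} differs from that of \cite{Whi} in two places. We show that neither difference loses anything.

\begin{remark}
In \cite{Whi} the triple is called $(h/\log\lambda)$-summable, and what is proved under that name is the formula for the infimum. The infimum is in fact not attained.

To see this, note that every orbit segment $x,\dots,\varphi^nx$ stays at distance less than $\ep_X/2$ from that of some point in a maximal $(n,\ep_X/2)$-separated set. Applying this to $k$ successive segments gives $\sep(kn,\ep_X)\le\sep(n,\ep_X/2)^k$. Since $h$ is the growth rate of $\sep(\,\cdot\,,\ep_X)$, we get $\sep(n,\ep_X/2)\ge e^{nh}$. With $K$ and $g$ as at the end of the last proof and $s\log\lambda=h$, inequality \eqref{lower} for $r\le\ep_X/8$ now gives $\liminf_n N_K(n)g(n)>0$. But if $\sum_{x\in K\cap X^h}g(\omega(x))$ were finite, dominated convergence would give $N_K(n)g(n)\to0$.
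\end{remark}

\begin{remark}\label{necessary}
In \cite{Whi} the cutoff is assumed to be locally Lipschitz, but the inequality is displayed only for points of the annulus $E_0=\overline{\varphi^{-1}(B)\setminus B}$. We have imposed it on $X^s(P)$. Our proof uses it only through \eqref{decay}, and \eqref{decay} is \emph{necessary} for $(S,\h,\D)$ to be a spectral triple. So the proof covers every cutoff for which the conclusion is true.

For the necessity, let $Z\subset G^s$ be compact. Choose $a\in C_c(G^s)$ equal to $1$ on $Z$, and then $b\in S$ with $\|a-b\|<\frac12$ and $[\D,b]$ bounded. Comparing matrix entries gives $|\lambda^{\omega(x)}-\lambda^{\omega(y)}|\le2\|[\D,b]\|$ on $Z^h$. By the proof of Lemma \ref{time}, $\omega_0(\varphi^jx)$ is the point of $[0,1]$ nearest to $\omega(x)-j$. So the left side of \eqref{decay} is the length of the part of $[j,j+1]$ lying between $\omega(x)$ and $\omega(y)$. This length is at most $\lambda^{-j}|\lambda^{\omega(x)}-\lambda^{\omega(y)}|/\log\lambda$, which proves \eqref{decay}.
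\end{remark}

We end by showing that the inequality on $E_0$ alone would not be enough.

\begin{example}
Let $X=\{0,1\}^\Z$ with $(\varphi x)_i=x_{i+1}$ and $d_0(x,y)=8^{-\min\{|i|:\,x_i\ne y_i\}}$. Let $P=\{p\}$ and $Q=\{q\}$, where $p$ and $q$ are the constant sequences $0$ and $1$. Identify a sequence with the set of positions of its $1$'s, and for $k\ge2$ put
\[
z=\{-1\},\qquad y^k=\{-1,-k\}\cup\{i:i<-4k\},\qquad x^k=y^k\cup\{-4k\}.
\]
Let $V$ be the set of sequences that agree with some $y^k$ on $[-4k,4k]$. It is open, its only boundary point is $z$, and it contains no $x^k$. Define
\[
f(x)=d_0(x,p)-d_0(x,X\setminus V)\ge0,\qquad d(x,y)=d_0(x,y)+|f(x)-f(y)|.
\]
Then $d_0\le d\le3d_0$, so the usual bracket makes $(X,d,\varphi)$ a Smale space with $\ep_X=1$ and $\lambda=2$. Take $\ep=\frac14$ and $W=\{x:x_i=0\text{ for }i\ge0\}$. Since $d(x,p)=2d_0(x,p)-d_0(x,X\setminus V)$, we have $B=\{x\in W: x_{-1}=0\text{ or }x\in V\}$.

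Let $\omega_0$ be $0$ on $B$, $d_0(\,\cdot\,,z)$ on $W\setminus B$, and $1$ outside $W$. This is a cutoff. It satisfies \eqref{lip} for pairs outside the open set $B$, and so for pairs in $E_0$. The pairs $(\varphi^{-4k}x^k,\varphi^{-4k}y^k)$ have $1$'s in all negative positions and agree in all positive ones, so they lie in a compact subset of $G^s$. For the $k$th pair and $j=4k$, the left side of \eqref{decay} is $8^{-k}=2^k\lambda^{-j}$. By Remark \ref{necessary}, $(S,\h,\D)$ is not a spectral triple for this cutoff.
\end{example}

\end{document}
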